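\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\SU{\mathrm{SU}}
\def\UN{\mathrm{U}}
\def\diag{\mathrm{diag}}
\def\ri{\mathrm{i}}
\def\loc{\mathrm{loc}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ws}{s}

\begin{document}

\vspace*{.5cm}
\begin{center}
{\Large\bf A short construction of the Ruijsenaars--Schneider\\[1mm]
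Lax matrices on the complex projective space}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
Feh\'er and G\"orbe proved that, for every coupling of type (i), a diagonal conjugate
of the trigonometric or elliptic $n$-particle Ruijsenaars--Schneider Lax matrix extends
smoothly from the local phase space to $\CP^{n-1}$. We give a short, self-contained
proof. The couplings in question lie near $p\pi/n$ with $p$ coprime to $n$, and the
proof rests on the fact that $q$ steps of length $p$ make one step of length $1$ when
$pq\equiv1\pmod n$. The resulting telescoping sum yields the inequalities between the
positions, the symplectic embedding and the conjugating matrix.
\end{abstract}

\section{Introduction}
\label{sec:1}

The integrable many-body systems of Ruijsenaars and Schneider (RS) \cite{RS,R87} have
real forms that are periodic in the momenta as well as in the positions. They are
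governed by the Hamiltonian
\begin{equation}
H(x,\phi)=\sum_{k=1}^n\cos(\phi_k)\Bigg[\prod_{j\neq k}
\frac{\ws(x_j-x_k+y)\ws(x_j-x_k-y)}{\ws(x_j-x_k)^2}\Bigg]^{1/2},
\label{H}
\end{equation}
where $y$ is a coupling constant and $\ws$ is either the sine or its elliptic analogue
\eqref{s-ell}. The flow can reach the boundary of the local phase space in finite time,
so this space needs to be completed. For $\ws=\sin$ and $0<y<\pi/n$, Ruijsenaars
\cite{R95} embedded it into $\CP^{n-1}$ and extended the Lax matrix to the whole
projective space; see also \cite{FK}. He indicated an elliptic version in \cite{R99}.

Larger couplings appeared in \cite{BGS} and were classified by Feh\'er and Kluck
\cite{FKl} by means of quasi-Hamiltonian reduction. They obtained the phase space
$\CP^{n-1}$ for the couplings of \emph{type (i)}, which are given by
\begin{equation}
\frac pn-\frac1{nq}<\frac y\pi<\frac pn+\frac1{n(n-q)},\qquad \frac y\pi\neq\frac pn,
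\label{type-i}
\end{equation}
where $p,q\in\{1,\dots,n-1\}$ and $pq\equiv1\pmod n$. Feh\'er and G\"orbe then
constructed the embedding directly for all these couplings. Their main result
\cite[Theorems 3.4 and 4.2]{FG} says that the trigonometric and elliptic Lax matrices,
conjugated by a diagonal unitary matrix $\Delta$, extend smoothly to $\CP^{n-1}$.

The proof in \cite{FG}, also presented in \cite[Chapter 5]{G}, is the only one we know
for general $p$. It takes the geometry of the configuration space from \cite{FKl}.
It introduces an integer matrix of size $n-1$, computes its determinant, and verifies
a formula for its inverse transpose $\Omega$ by counting residue classes. The
conjugation formula is then reduced to five families of relations among the entries of
$\Omega$, each to be checked separately, and the entries of the extended matrix are
listed in eight cases.

The purpose of this note is to replace these steps by the single telescoping sum
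\eqref{key}. This sum expresses the distances of neighbouring particles through those
of $p$-th neighbours, and all the inequalities that we need can be read off from it.
Its transpose \eqref{psi} defines the phases of the homogeneous coordinates. Being a
transpose, it makes the embedding symplectic, and since it telescopes too, it gives the
conjugation formula. No result of \cite{FG} or \cite{FKl} is used in the proofs.

Several ingredients are not ours. The embedding and the global matrix are those of
\cite{FG}. So is the device of extracting the modulus of one homogeneous coordinate
from each square root, which for $p=1$ goes back to \cite{R95,FK}. The simplex of
positions, its vertices and the interlacing inequalities were found in \cite{FKl}; they
are reviewed in \cite[Section 2.3]{FD}. The closest precursor of our argument is the
observation of G\"orbe and Halln\"as \cite{GH}, made for the purpose of quantization,
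that the roots $e_j-e_{j+p}$ ($1\leq j<n$) form a base of $A_{n-1}$. The arguments by
residues and by Cauchy's determinant, which we include to cover unitarity, are classical.

Section \ref{sec:2} contains the telescoping sum and the embedding. The trigonometric
and elliptic Lax matrices are treated in Sections \ref{sec:3} and \ref{sec:4}. Along
the way we correct a sign in the assertion of \cite{FG} that the trigonometric matrix
lies in $\SU(n)$ (Remark \ref{rem:sign}). Appendix \ref{sec:A} matches our formulas with
those of \cite{FG}.

\section{The local phase space and its embedding}
\label{sec:2}

Fix $n\geq2$ and a coupling \eqref{type-i}. Write $pq=1+rn$ and put
\begin{equation}
M=p\pi-ny,\qquad\eps=\sgn(M),\qquad c=qy-r\pi=\frac{\pi-qM}{n}.
\label{M}
\end{equation}
Condition \eqref{type-i} says that $M\neq0$ and $-\pi/(n-q)<M<\pi/q$. In particular
$|M|<\pi$, and hence $0<y<\pi$. The two bounds on $M$ are equivalent to
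\begin{equation}
c>0\qquad\text{and}\qquad c+M>0.
\label{c-pos}
\end{equation}

Let $E=\{\xi\in\R^n\mid\xi_1+\dots+\xi_n=\pi\}$. We extend every $n$-tuple periodically
to all integer indices. The only exception is the sequence of positions $x_j$, which
is defined up to an irrelevant common translation by
\begin{equation}
x_{j+1}-x_j=\xi_j,\qquad\text{so that}\qquad x_{j+n}=x_j+\pi\qquad(j\in\Z).
\end{equation}
The distances of $p$-th neighbours are recorded by the affine functions on $E$
\begin{equation}
t_j=\eps\,(x_{j+p}-x_j-y),\qquad\text{which satisfy}\qquad t_1+\dots+t_n=|M|.
\label{t}
\end{equation}
Let $\cA_y\subset E$ be the set where all $t_j\geq0$, and $\cA_y^+$ the set where all
$t_j>0$. The local phase space is $\cA_y^+\times\T^{n-1}$, with points
$(\xi,e^{\ri\theta})$ and symplectic form
\begin{equation}
\omega^\loc=\sum_{k=1}^{n-1}d\theta_k\wedge d\xi_k.
\end{equation}
We set $\theta_0=\theta_n=0$ and $\rho_\ell=e^{\ri(\theta_{\ell-1}-\theta_\ell)}$.

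\begin{lemma}
\label{lem:key}
The map $\xi\mapsto t$ is an affine bijection from $E$ onto the hyperplane
$\sum_jt_j=|M|$, with inverse
\begin{equation}
\xi_j=c+\eps\sum_{a=0}^{q-1}t_{j+ap}.
\label{key}
\end{equation}
Thus $\cA_y$ is a closed simplex. At each of its points,
\begin{equation}
x_j<x_{j+1}\qquad\text{and}\qquad x_{j+p-1}<x_j+y<x_{j+p+1}\qquad(j\in\Z).
\label{interlace}
\end{equation}
\end{lemma}

\begin{proof}
The sum telescopes:
\[
\eps\sum_{a=0}^{q-1}t_{j+ap}=x_{j+qp}-x_j-qy=\xi_j+r\pi-qy=\xi_j-c.
\]
So the map is injective, and it is onto because both affine spaces have dimension $n-1$.

On $\cA_y$, every number of the form $c+\eps\sum_{i\in I}t_i$ with $I\subset\Z_n$ lies
between $c$ and $c+M$, and is therefore positive by \eqref{c-pos}. The $q+1\leq n$
indices $j,j+p,\dots,j+qp$ are distinct modulo $n$, and the last is congruent to $j+1$.
Hence \eqref{key} shows that the three numbers
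\[
\xi_j,\qquad \xi_j-\eps t_j=x_{j+1}+y-x_{j+p},\qquad
\xi_j+\eps t_{j+1}=x_{j+p+1}-x_j-y
\]
are of this form. Their positivity for all $j$ is \eqref{interlace}.
\end{proof}

Next we apply the transpose of the sum in \eqref{key} to the angles. Define
\begin{equation}
\psi_j=\sum_{a=0}^{q-1}\theta_{j-ap},\qquad
\Delta_j=e^{\ri(\psi_j-\psi_n)},\qquad\Delta=\diag(\Delta_1,\dots,\Delta_n).
\label{psi}
\end{equation}
Telescoping gives
$\psi_{\ell-p}-\psi_\ell=\theta_{\ell-qp}-\theta_\ell=\theta_{\ell-1}-\theta_\ell$, and so
\begin{equation}
\rho_\ell\,\Delta_\ell=\Delta_{\ell-p}\qquad(\ell\in\Z).
\label{shift}
\end{equation}

Let $S\subset\C^n$ be the sphere $\sum_j|u_j|^2=|M|$, and let
$\pi_{|M|}\colon S\to S/\UN(1)=\CP^{n-1}$ be the projection. The scaled Fubini--Study
form $|M|\omega_{\mathrm{FS}}$ is the form whose pull-back to $S$ is
$\ri\sum_jd\bar u_j\wedge du_j$. Denote by $\CP^{n-1}_0$ the dense open set where no
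$u_j$ vanishes, and define
\begin{equation}
\cE\colon\cA_y^+\times\T^{n-1}\to S,\qquad(\xi,e^{\ri\theta})\mapsto u,\qquad
u_j=\sqrt{t_j}\,\Delta_j^{\eps}.
\label{E}
\end{equation}

\begin{proposition}
\label{prop:emb}
The map $\pi_{|M|}\circ\cE$ is a diffeomorphism onto $\CP^{n-1}_0$, and it pulls
$|M|\omega_{\mathrm{FS}}$ back to $\omega^\loc$.
\end{proposition}

\begin{proof}
Each point of $\CP^{n-1}_0$ has exactly one representative $u\in S$ with $u_n>0$.
By Lemma \ref{lem:key}, its moduli come from a unique $\xi\in\cA_y^+$. Its phases
prescribe the $\Delta_j$, with $\Delta_n=1$. The ratios $\Delta_{\ell-p}/\Delta_\ell$
have product $1$, so they are the $\rho_\ell$ of exactly one point of $\T^{n-1}$, namely
$e^{-\ri\theta_k}=\rho_1\cdots\rho_k$. This point does produce the prescribed
$\Delta_j$: as $p$ generates $\Z_n$, equation \eqref{shift} has only one solution with
$\Delta_n=1$. We have thus found a smooth inverse.

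Using $\sum_jdt_j=0$, then substituting $k=j-ap$ and applying \eqref{key}, we get
\[
\cE^*\Big(\ri\sum_{j=1}^nd\bar u_j\wedge du_j\Big)
=\eps\sum_{j=1}^nd\psi_j\wedge dt_j
=\sum_{k=1}^nd\theta_k\wedge\eps\sum_{a=0}^{q-1}dt_{k+ap}
=\omega^\loc.\qedhere
\]
\end{proof}

\section{Extension of the trigonometric Lax matrix}
\label{sec:3}

In this section the reader may take $\ws=\sin$. With the elliptic case in view, we
assume only that $\ws\colon\R\to\R$ is real-analytic and satisfies
\begin{equation}
\ws(-x)=\ws(x+\pi)=-\ws(x),\qquad
J(x):=\frac{\ws(x)}{x}>0\quad\text{for }|x|<\pi,
\label{s}
\end{equation}
where $J(0)=\ws'(0)$. Since $ny=p\pi-M$, we have
\begin{equation}
\kappa:=\sgn(\ws(ny))=(-1)^{p-1}\eps.
\label{kappa}
\end{equation}
The local Lax matrix on $\cA_y^+\times\T^{n-1}$, normalized as in \cite{FG}, is
\begin{equation}
(L_y^\loc)_{j,\ell}=\frac{\ws(y)}{\ws(x_j-x_\ell+y)}
\sqrt{z_j^+}\sqrt{z_\ell^-}\,\rho_\ell\qquad(1\leq j,\ell\leq n),
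\label{Lloc}
\end{equation}
where
\begin{equation}
z_j^\pm=\kappa\prod_{m=1}^{n-1}\frac{\ws(x_{j+m}-x_j\mp y)}{\ws(x_{j+m}-x_j)}.
\label{z}
\end{equation}

The next lemma shows that \eqref{Lloc} is well defined and describes its behaviour at
the boundary. Call a function a \emph{unit} if it is real-analytic and strictly positive
on a neighbourhood of the closed simplex $\cA_y$ in $E$. Products, quotients and square
roots of units are units. We write $f\simeq g$ if $f$ equals $g$ times a unit.

\begin{lemma}
\label{lem:units}
We have $z_j^+\simeq t_j$ and $z_\ell^-\simeq t_{\ell-p}$. Moreover,
$\ws(x_j-x_\ell+y)\simeq\pm t_j$ if $\ell\equiv j+p\pmod n$, and
$\ws(x_j-x_\ell+y)\simeq\pm1$ otherwise.
\end{lemma}

\begin{proof}
For $0<m<n$ we have $0<x_{j+m}-x_j<\pi$ on $\cA_y$ by \eqref{interlace}, so
$\ws(x_{j+m}-x_j)\simeq1$. For $0\leq m<n$ the number $x_{j+m}-x_j-y$ stays in
$(-\pi,\pi)$, so \eqref{s} and \eqref{interlace} give
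\begin{equation}
\ws(x_{j+m}-x_j-y)\simeq x_{j+m}-x_j-y\simeq
\begin{cases}
-1,&0\leq m<p,\\
\eps t_j,&m=p,\\
1,&p<m<n.
\end{cases}
\label{table}
\end{equation}
Multiplying, we find $z_j^+\simeq\kappa(-1)^{p-1}\eps t_j=t_j$. In $z_\ell^-$ we
replace $m$ by $n-m$ and use $\ws(\pi-x)=\ws(x)$. Then \eqref{table} with $j=\ell-m$
yields in the same way
\[
z_\ell^-=\kappa\prod_{m=1}^{n-1}
\frac{\ws(x_\ell-x_{\ell-m}-y)}{\ws(x_\ell-x_{\ell-m})}\simeq t_{\ell-p}.
\]
The last claim is \eqref{table} with $m\equiv\ell-j\pmod n$, because $\ws$ is odd and
antiperiodic.
\end{proof}

The lemma provides the units
\begin{equation}
w_j^+=\sqrt{z_j^+/t_j},\qquad w_\ell^-=\sqrt{z_\ell^-/t_{\ell-p}}.
\label{w}
\end{equation}
For $u\in S$, let $\xi(u)\in\cA_y$ be given by \eqref{key} with $t_j=|u_j|^2$.

\begin{definition}
\label{def:L}
For $M>0$, the global Lax matrix $L^y$ has the entries
\begin{equation}
L^y_{j,\ell}(\pi_{|M|}(u))=\ws(y)\,w_j^+w_\ell^-\,
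\frac{\bar u_j\,u_{\ell-p}}{\ws(x_j-x_\ell+y)}\qquad(1\leq j,\ell\leq n),
\label{L}
\end{equation}
where functions of $\xi$ are evaluated at $\xi(u)$. If $\ell\equiv j+p\pmod n$, then the
numerator is $t_j$, and it is understood to be cancelled against the factor $t_j$ that
the denominator has by Lemma \ref{lem:units}. For $M<0$, replace $u$ by $\bar u$ on the
right-hand side.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{FG}}]
\label{thm:trig}
For every type (i) coupling, $L^y$ is real-analytic on $\CP^{n-1}$, and
\begin{equation}
L^y\circ\pi_{|M|}\circ\cE=\Delta^{-1}L_y^\loc\,\Delta
\qquad\text{on }\cA_y^+\times\T^{n-1}.
\label{main}
\end{equation}
If $\ws=\sin$, then $L^y$ is everywhere unitary with determinant $\kappa^n$, so that
$\kappa L^y$ takes its values in $\SU(n)$.
\end{theorem}

\begin{proof}
The products $\bar u_ju_k$ are real-analytic functions on $\CP^{n-1}$, and therefore so
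is any unit evaluated at $\xi(u)$. By Lemma \ref{lem:units}, each entry \eqref{L} is, up
to sign, a unit or a unit times such a product. This proves analyticity.

For either sign of $M$, the map $\cE$ turns the numerator in Definition \ref{def:L} into
\[
\sqrt{t_j}\sqrt{t_{\ell-p}}\;\Delta_j^{-1}\Delta_{\ell-p}
=\sqrt{t_j}\sqrt{t_{\ell-p}}\;\Delta_j^{-1}\rho_\ell\,\Delta_\ell,
\]
where we used \eqref{shift}. In view of \eqref{w} and \eqref{Lloc}, this is \eqref{main}.

Now let $\ws=\sin$. By \eqref{main} and the density of $\CP^{n-1}_0$, it suffices to
prove the last statement for $L_y^\loc$. For $\xi\in\cA_y^+$, the $2n$ points $x_m$ and
$x_m+y$ ($1\leq m\leq n$) are distinct modulo $\pi$ by Lemmas \ref{lem:key} and
\ref{lem:units}. For $1\leq j,k\leq n$, the function
\[
\zeta\mapsto\frac{\kappa\sin(y)}{\sin(x_j+y-\zeta)\sin(x_k+y-\zeta)}
\prod_{m=1}^n\frac{\sin(x_m+y-\zeta)}{\sin(x_m-\zeta)}
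\]
is $\pi$-periodic and tends to zero as $\mathrm{Im}\,\zeta\to\pm\infty$, so its residues
in a period strip add up to zero. It has simple poles at the $x_\ell$, one more at
$x_j+y$ if $j=k$, and no others. Hence
\[
-\sum_{\ell=1}^n\frac{\sin^2(y)\,z_\ell^-}{\sin(x_j-x_\ell+y)\sin(x_k-x_\ell+y)}
+\frac{\delta_{j,k}}{z_j^+}=0,
\]
which says that $L_y^\loc(L_y^\loc)^\dagger=\1_n$. Finally, Cauchy's determinant
formula in trigonometric form reads
\[
\det\bigg[\frac{\sin(y)}{\sin(x_j-x_\ell+y)}\bigg]_{j,\ell=1}^n
=\prod_{j\neq\ell}\frac{\sin(x_j-x_\ell)}{\sin(x_j-x_\ell+y)}.
\]
By \eqref{z}, the right-hand side equals both $\kappa^n/\prod_jz_j^+$ and
$\kappa^n/\prod_\ell z_\ell^-$. As $\prod_\ell\rho_\ell=1$, we obtain
$\det L_y^\loc=\kappa^n$.
\end{proof}

\begin{remark}
\label{rem:sign}
In \cite[Theorem 3.4]{FG} the matrix $L^y$ itself is said to lie in $\SU(n)$. This is
correct unless $n$ is odd and $\sin(ny)<0$. In that case, for instance for $n=3$ and
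$\pi/3<y<\pi/2$, the determinant is $-1$. The discrepancy is one of normalization: the
Lax matrix of \cite{FKl} has a prefactor $\sin(ny)/\sin(y)$, which supplies the sign
$\kappa$.
\end{remark}

\section{Extension of the elliptic Lax matrix}
\label{sec:4}

For the half-periods $\pi/2$ and $\omega'\in\ri\R_{>0}$, the elliptic system is built
from the entire function
\begin{equation}
\ws(z)=\sin(z)\prod_{m=1}^\infty\bigg[1+\frac{\sin^2(z)}{\sinh^2(2m|\omega'|)}\bigg],
\label{s-ell}
\end{equation}
whose zeros form the lattice $\Gamma=\pi\Z+2\omega'\Z$. The infinite product is even,
$\pi$-periodic and at least $1$ on the real line. Hence \eqref{s} holds, and Section
\ref{sec:3} provides matrices $L_y^\loc$ and $L^y$ for this $\ws$. The local elliptic
Lax matrix with spectral parameter $\lambda\in\C\setminus\Gamma$ is
\begin{equation}
L_y^\loc(\lambda)_{j,\ell}=\frac{\ws(x_j-x_\ell+\lambda)}{\ws(\lambda)}\,(L_y^\loc)_{j,\ell}.
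\end{equation}

\begin{definition}
\label{def:ell}
The global elliptic Lax matrix on $\CP^{n-1}$ has the entries
\begin{equation}
L^y(\lambda)_{j,\ell}=\frac{\ws(x_j-x_\ell+\lambda)}{\ws(\lambda)}\,L^y_{j,\ell},
\label{L-ell}
\end{equation}
where $x_j-x_\ell$ is evaluated at $\xi(u)$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{FG}}]
\label{thm:ell}
For every type (i) coupling and every $\lambda\in\C\setminus\Gamma$, the matrix
$L^y(\lambda)$ is real-analytic on $\CP^{n-1}$, and
\begin{equation}
L^y(\lambda)\circ\pi_{|M|}\circ\cE=\Delta^{-1}L_y^\loc(\lambda)\,\Delta
\qquad\text{on }\cA_y^+\times\T^{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
The prefactors in \eqref{L-ell} are real-analytic on $\CP^{n-1}$ because $\ws$ is
entire. Entrywise multiplication by them commutes with conjugation by a diagonal matrix.
Both claims therefore follow from Theorem \ref{thm:trig}.
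\end{proof}

\section{Conclusion and outlook}
\label{sec:5}

Theorems \ref{thm:trig} and \ref{thm:ell} extend the characteristic polynomials of the
local Lax matrices to $\CP^{n-1}$. In particular they extend the real part of the trace,
which is the Hamiltonian \eqref{H} with $\phi_k=\theta_k-\theta_{k-1}$. As in \cite{FG},
the Poisson commutativity of the coefficients of these polynomials, known on the local
phase space from \cite{R87,R99}, passes to $\CP^{n-1}$ by Proposition \ref{prop:emb} and
continuity.

Formula \eqref{key} also explains the endpoints of the interval \eqref{type-i}. At a
vertex of $\cA_y$, exactly $q$ of the distances $\xi_j$ equal $c+M$ and the other $n-q$
equal $c$. So \eqref{c-pos} is precisely the condition that the closed simplex contains
no collision of particles. The type (ii) couplings of \cite{FKl,FD} allow collisions,
and our argument does not cover them.

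\appendix

\section{Comparison with the formulas of Feh\'er and G\"orbe}
\label{sec:A}

We check here that our objects coincide with those of \cite{FG}. The proofs above do not
depend on this comparison.

The embedding of \cite{FG} has $|u_j|^2=t_j$, $u_n>0$ and
$\arg(u_j)=\eps\sum_{k<n}\Omega_{j,k}\theta_k$ for $j<n$, with $\Omega$ chosen to make it
symplectic. This requirement determines $\Omega$, since the forms $d\theta_k\wedge dt_j$
with $j,k<n$ are linearly independent. By Proposition \ref{prop:emb},
\[
\sum_{k=1}^{n-1}\Omega_{j,k}\theta_k=\psi_j-\psi_n.
\]
Thus our $\cE$ and $\Delta$ are those of \cite{FG}. The two terms on the right give the
matrices $B$ and $C$ in the formula $\Omega=B-C$ of \cite[Proposition 2.1]{FG}.

The function $\Lambda^y_{j,\ell}$ of \cite[Definition 3.1]{FG} is the entry \eqref{L} if
$\ell\equiv j+p\pmod n$, and the coefficient of $\bar u_ju_{\ell-p}$ in it otherwise.
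Hence our $L^y$ is the matrix $L^{y,\pm}$ of \cite[Definition 3.3]{FG}. In the elliptic
case, \cite{FG} defines the $\Lambda^y_{j,\ell}$ by the list in its Appendix A. To
recover this list, write \eqref{w} as
\[
(w_j^+w_\ell^-)^2=J(t_j)J(t_{\ell-p})\,
\frac{\prod_{m\neq p}\ws(x_{j+m}-x_j-y)\ws(x_{\ell+n-m}-x_\ell+y)}
{\prod_{m}\ws(x_{j+m}-x_j)\ws(x_{\ell+m}-x_\ell)},
\]
with $1\leq m\leq n-1$, and insert it into \eqref{L}. For $\ell=j$ the factors $\ws(y)$
cancel. For $\ell=j+p$ and $\ell=j+p-n$ the fraction in \eqref{L} is $-\eps/J(t_j)$ and
$\eps/J(t_j)$, respectively, and the factors $J$ cancel. In the remaining cases the
factor of the numerator with $m\equiv\ell-j\pmod n$ is $\ws(x_j-x_\ell+y)^2$. Its square
root cancels the denominator of \eqref{L} up to a sign, which by \eqref{table} is
$\sgn(j+p-\ell)$ for $j<\ell$ and $\sgn(\ell+n-j-p)$ for $j>\ell$.

This gives the eight formulas of the list, apart from a misprint in the last two. There
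the index $m$ has been replaced by $n-m$, so the restriction $m\neq j-\ell,p$ should
read $m\neq j-\ell,n-p$.

\end{document}
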